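# Convergence rates of helicity quark quasi-distributions inside a large-$N_c$ nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we determine analytically how fast the quark quasi-distributions of the chiral quark-soliton model approach their light-cone limits. We work at leading order in $1/N_c$ and to all orders in the pion mean field. The isovector helicity quasi-distribution defined with $\gamma^3\gamma_5$ converges uniformly in $x$, including $x=0$, with an error $O(\ln^2P_N/P_N^2)$, where $P_N$ is the nucleon momentum. Any fixed admixture of $\gamma^0\gamma_5$ produces a correction linear in $1/P_N$ near $x=0$, which we obtain in closed form. The isoscalar unpolarized quasi-distribution does not converge uniformly at all. The absence of the linear correction for $\gamma^3\gamma_5$ follows from a cancellation involving a third-order term that the interpolation formula of earlier studies omits.

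## I. Introduction

The helicity distributions describe how quarks and antiquarks contribute to the nucleon spin. The chiral quark-soliton model ($\chi$QSM) predicted a large flavor asymmetry of the polarized antiquarks [1,2], and $W$ production at RHIC supports its sign [3]. On the lattice, these parton distribution functions (PDFs) are approached through the quasi-PDFs [4],

$$
\Delta u(x,v)-\Delta d(x,v)\propto\int dz\,e^{ixP_Nz}\langle P|\bar\psi(0)W[0,z]\,\Gamma\gamma_5\tau^3\psi(z)|P\rangle .
\tag{1}
$$

Here the separation is spatial, $W[0,z]$ is the gauge link, $\Gamma=\gamma^0$ or $\gamma^3$, and $P_N=M_Nv/\sqrt{1-v^2}$. The power corrections are expected to grow as $1/(xP_N)^2$ at small $x$ [5]. This counting gives no information about the region $|x|\sim\Lambda_{\rm QCD}/P_N$, where the quark and antiquark distributions meet.

A model containing the Dirac sea can address this region. Son, Tandogan and Polyakov [6] formulated the quasi-PDFs in the $\chi$QSM and found that $u+d$ converges slowly at small $x$. Son [7] observed that $\Delta u-\Delta d$ converges better. He also found $\gamma^3$ preferable to $\gamma^0$, in line with the Bjorken sum rule, and $\gamma^0/v$ better still. Both studies are numerical. They use one pion profile and approximate the Dirac continuum by the interpolation formula. Recently, the two Dirac structures were compared in the covariant parton model [8,9], and Ref. [9] notes that its small-$x$ formulas do not establish uniform convergence. To our knowledge, no rate of convergence through $x=0$ has been derived for the soliton.

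In the present work, we derive such rates for the full Dirac spectrum and a general profile. The largest deviation from the light-cone PDF on a bounded interval around $x=0$ behaves as follows.

| Distribution | $\Gamma$ | Largest deviation as $P_N\to\infty$ |
|---|---|---|
| $u+d$ | $\gamma^0$, $\gamma^3$ | tends to a nonzero constant |
| $\Delta u-\Delta d$ | $\gamma^0$, $\gamma^0/v$ | exactly of order $1/P_N$ |
| $\Delta u-\Delta d$ | $\gamma^3$ | $O(\ln^2P_N/P_N^2)$ |

Section II specifies the model. In Section III, we derive an exact proper-time representation of the quasi-PDFs and its behavior at large quark separation. Section IV contains the convergence theorem and its discussion, and Section V a summary. The remainder estimates are proved in the Appendix.

## II. Chiral quark-soliton model

At large $N_c$, the quarks move in a static hedgehog field [10], with the Hamiltonian

$$
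H=\boldsymbol\alpha\cdot\mathbf p+M\beta U^{\gamma_5},\qquad
U=\cos P(r)+i\boldsymbol\tau\cdot\hat{\mathbf r}\sin P(r)\equiv S+i\boldsymbol\tau\cdot\boldsymbol\pi .
\tag{2}
$$

We use the chiral basis, in which $\gamma_5={\rm diag}(1,-1)$, $\boldsymbol\alpha={\rm diag}(\boldsymbol\sigma,-\boldsymbol\sigma)$, $U^{\gamma_5}={\rm diag}(U,U^\dagger)$, and $\beta$ exchanges the two blocks. The nucleon has the negative-energy states and one discrete level occupied. As in Refs. [6,7], the continuum contribution $X$ to an observable is regularized by a Pauli–Villars subtraction,

$$
X^{\rm reg}=X(M)-\frac{M^2}{M_{\rm PV}^2}X(M_{\rm PV}),\qquad
F_\pi^2=\frac{N_cM^2L}{4\pi^2},\qquad L=\ln\frac{M_{\rm PV}^2}{M^2}.
\tag{3}
$$

Since $U$ is unitary, the squared Hamiltonian is of Schrödinger type,

$$
H^2=\mathbf p^2+M^2+V,\qquad V=iM\beta\,\boldsymbol\alpha\cdot\nabla U^{\gamma_5}.
\tag{4}
$$

The interpolation formula [1,10] keeps the lowest orders in $V$. We keep all orders and make two assumptions.

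**(a)** The profile is smooth on $[0,\infty)$, with $P(0)=-\pi$, $P\le0$, and $|P^{(j)}(r)|\le C_j(1+r)^{-2-j}$ for all $j\geq0$.

**(b)** $H$ has no zero eigenvalue at the masses $M$ and $M_{\rm PV}$. Hence $H^2\ge E_0^2>0$.

Assumption (a) covers Yukawa tails as well as the chiral-limit ansatz $P=-2\arctan(r_0^2/r^2)$ of Refs. [6,7]. Assumption (b) is generic. Hardy's inequality excludes zero modes at small $M$, and the analytic Fredholm theorem then confines them to isolated masses.

The results depend on the profile through two integrals,

$$
\Sigma=2\int d^3r\,(1-\cos P)>0,\qquad
I=\int d^3r\,\boldsymbol\pi\cdot\nabla S=-4\pi\int_0^\infty dr\,r\,(\sin P\cos P-P)<0 .
\tag{5}
$$

## III. Quark quasi-distributions in the large-$N_c$ limit

Let $q=u+d$ and $\Delta q=\Delta u-\Delta d$. The model expressions of Refs. [6,7], with the $\delta$ function written as a Fourier integral, are

$$
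f(x,v)=\mathcal N v\int\frac{dz}{2\pi}e^{-ivxM_Nz}\,C(z,v),\qquad
C(z,v)=\sum_{n,\rm occ}e^{ivzE_n}\langle n|\mathcal O\,e^{izp_3}|n\rangle-(U\to1).
\tag{6}
$$

For $f=q$, one has $\mathcal N=N_cM_N$ and $T=1$. For $f=\Delta q$, one has $\mathcal N=-N_cM_N/3$ and $T=\tau^3\gamma_5$. The vertex is $\mathcal O=(c_0+c_3\alpha^3)T$, with $(c_0,c_3)=(1,v)$ for $\Gamma=\gamma^0$ and $(v,1)$ for $\Gamma=\gamma^3$. The regularized expression at $v=1$ is the light-cone PDF $f(x)$.

We put $\epsilon=\sqrt{1-v^2}$, so that $vM_N/\epsilon=P_N$. The discrete level differs from its light-cone limit only by $O(\epsilon^2)$ (Appendix A.4). From now on, $C$ denotes the sum over the negative energies.

### A. Proper-time representation

For $\eta>0$, the spectral theorem gives

$$
\theta(-H)e^{-\eta|H|}=-(H+\partial_\eta)\frac{e^{-\eta|H|}}{2|H|}
=-\int_0^\infty\frac{ds}{\sqrt{4\pi s}}\,e^{-\eta^2/4s}\Big(H-\frac{\eta}{2s}\Big)e^{-sH^2}.
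\tag{7}
$$

The heat kernel has the Feynman–Kac form

$$
\begin{aligned}
\langle\mathbf r'|e^{-sH^2}|\mathbf r\rangle&=(4\pi s)^{-3/2}e^{-|\mathbf r'-\mathbf r|^2/4s-sM^2}\,W(\mathbf r',\mathbf r),\\
W(\mathbf r',\mathbf r)&=\mathbb E\,\mathcal T\exp\Big[-s\int_0^1du\,V\big(\mathbf r+u(\mathbf r'-\mathbf r)+\mathbf b_u\big)\Big].
\end{aligned}
\tag{8}
$$

Here $\mathcal T$ orders larger $u$ to the left, and $\mathbf b_u$ is a Brownian bridge. An increment of $\mathbf b$ over an interval of length $w$ has variance $2sw(1-w)$ in each component.

We need $\mathbf r'=\mathbf r+z\mathbf e$, where $\mathbf e$ is the unit vector along the third axis. Owing to the Gaussian in Eq. (8), the kernel of Eq. (7) is analytic for ${\rm Re}\,\eta>0$ and ${\rm Re}\,\eta^2>-z^2$. We may therefore continue to $\eta=ivz+0$, which gives the sum in Eq. (6). The bounds below dominate this limit by an integrable function of $z$.

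Acting on the Gaussian, $\boldsymbol\alpha\cdot\mathbf p$ gives $iz\alpha^3/2s$, which combines with $-\eta/2s$ into $iz(\alpha^3-v)/2s$. Since $(1+v\alpha^3)(\alpha^3-v)=\epsilon^2\alpha^3$ and $(v+\alpha^3)(\alpha^3-v)=\epsilon^2$, we obtain

$$
C(z,v)=-\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^2}\,e^{-\epsilon^2z^2/4s}\Big[c_0F_T+c_3F_{\alpha^3T}+\frac{i\epsilon^2z}{2s}G_{B_\Gamma}\Big].
\tag{9}
$$

Here $B_\Gamma=\alpha^3T$ for $\Gamma=\gamma^0$ and $B_\Gamma=T$ for $\Gamma=\gamma^3$, and

$$
\begin{aligned}
F_B(z,s)&=e^{-sM^2}\int d^3r\,{\rm tr}\,B\big[-i\boldsymbol\alpha\cdot\nabla_{\mathbf r'}+M\beta U^{\gamma_5}(\mathbf r')\big]W(\mathbf r',\mathbf r)\Big|_{\mathbf r'=\mathbf r+z\mathbf e},\\
G_B(z,s)&=e^{-sM^2}\int d^3r\,{\rm tr}\,B\big[W(\mathbf r+z\mathbf e,\mathbf r)-1\big].
\end{aligned}
\tag{10}
$$

The functions $F_B$ and $G_B$ do not depend on $v$. Equation (9) is the soliton counterpart of Radyushkin's representation in terms of virtuality distributions [11].

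The matrices $B$ commute with $\gamma_5$, while $V$ and $\beta$ anticommute with it. Thus only even orders in $V$ enter $G_B$ and the derivative term of $F_B$, and only odd orders enter the mass term.

The term ${\rm tr}\,B\beta V$, which is linear in $U-1$, is a total derivative. Its integral vanishes for a massive pion. As in the interpolation formula, we also drop it for a massless pion, which amounts to taking the infinite volume before the chiral limit.

We write $\langle z\rangle=1+|z|$, in units of the soliton size. The symbol $O_*(g)$ denotes a quantity bounded by $Cg\,e^{-cs}$, with positive constants independent of $z$ and $s$. Let $F^{(2)}_B$ and $G_B^{(2)}$ be the terms quadratic in $U-1$, and let $F_B^{(3)}$ be the term containing $M\beta VVV$. In Appendix A.1 we prove

$$
\begin{aligned}
F_B&=F_B^{(2)}+F_B^{(3)}+O_*\big(s^3\langle z\rangle^{-3}\big),\qquad F_B^{(3)}=O_*\big(s^3\langle z\rangle^{-2}\big),\\
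G_B&=G_B^{(2)}+O_*\big(s^3\langle z\rangle^{-3}\big).
\end{aligned}
\tag{11}
$$

The reason is that each further insertion of $V$ costs the fraction of the path that lies inside the soliton, which is of order $1/|z|$.

### B. Quadratic terms

For a hedgehog, $\boldsymbol\pi=\nabla\phi$ with $\phi(r)=-\int_r^\infty\sin P$. The term $\boldsymbol\pi(\mathbf r)\times\boldsymbol\pi(\mathbf r-\mathbf y)$ then integrates to zero, and

$$
\mathcal U(\mathbf y)\equiv\int d^3r\,[U^{-\gamma_5}(\mathbf r)-1][U^{\gamma_5}(\mathbf r-\mathbf y)-1]=A(\mathbf y)-2i\gamma_5\,\boldsymbol\tau\cdot\nabla\Lambda(\mathbf y).
\tag{12}
$$

The radial functions appearing here are

$$
A=\int d^3r\,\big\{[S(\mathbf r)-1][S(\mathbf r-\mathbf y)-1]+\boldsymbol\pi(\mathbf r)\cdot\boldsymbol\pi(\mathbf r-\mathbf y)\big\},\qquad
\Lambda=\int d^3r\,[S(\mathbf r)-1]\,\phi(\mathbf r-\mathbf y).
$$

They satisfy $A(0)=\Sigma$ and $\nabla^2\Lambda(0)=-I$. From Eq. (4),

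$$
\int d^3r\,V(\mathbf r)V(\mathbf r-\mathbf y)=-M^2\nabla^2\mathcal U,\qquad
\int d^3r\,\beta[U^{\gamma_5}(\mathbf r)-1]V(\mathbf r-\mathbf y)=-iM\boldsymbol\alpha\cdot\nabla\mathcal U .
$$

For two vertices separated by a fraction $w$ of the path, the average over the bridge acts as $e^{t\nabla^2}$ with $t=sw(1-w)$. Hence

$$
\begin{aligned}
F_B^{(2)}&=iM^2se^{-sM^2}\int_0^1dw\,{\rm tr}\big[B\,\boldsymbol\alpha\cdot\nabla(1+t\nabla^2)e^{t\nabla^2}\mathcal U\big](wz\mathbf e),\\
G_B^{(2)}&=-M^2s^2e^{-sM^2}\int_0^1dw\,(1-w)\,{\rm tr}\big[B\,\nabla^2e^{t\nabla^2}\mathcal U\big](wz\mathbf e).
\end{aligned}
\tag{13}
$$

In the first line, the term $1$ comes from the mass term of Eq. (10), and $t\nabla^2$ from the derivative term. The nonzero traces are as follows.

- For $T=\tau^3\gamma_5$: ${\rm tr}[\alpha^3T\boldsymbol\alpha\cdot\nabla\mathcal U]=-16i\partial_3^2\Lambda$ and ${\rm tr}[T\mathcal U]=-16i\partial_3\Lambda$.
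- For $T=1$: ${\rm tr}[\alpha^3\boldsymbol\alpha\cdot\nabla\mathcal U]=8\partial_3A$ and ${\rm tr}\,\mathcal U=8A$.

The large-$z$ behavior comes from the endpoint $w=0$. For $|z|\ge1$ and $T=\tau^3\gamma_5$, we find (Appendix A.2)

$$
\begin{aligned}
F^{(2)}_{\alpha^3T}&=M^2e^{-sM^2}\Big[-\frac{32Is^2}{z^2}+O(s|z|^{-3})\Big],\\
G^{(2)}_{T}&=M^2e^{-sM^2}\Big[\frac{16iIs^2}{z}+O(s^2z^{-2})\Big].
\end{aligned}
\tag{14}
$$

For $T=1$,

$$
F^{(2)}_{\alpha^3}=M^2e^{-sM^2}\Big[-\frac{8i\Sigma s}{z}+O(sz^{-2})\Big],\qquad G_1^{(2)}=O_*(s^2/|z|).
\tag{15}
$$

The remainders in brackets hold up to a fixed power of $1+s$. The brackets are independent of $M$, so the subtraction (3) supplies one more power of $s$ at small $s$.

### C. Cubic term

For the helicity distribution, $F^{(3)}$ is of the same order $z^{-2}$ as $F^{(2)}$ and must be retained. For $z\ge1$, Appendix A.3 gives

$$
F_B^{(3)}=-\frac{Ms^3e^{-sM^2}}{z^2}\int d^2r_\perp\int_{z_1>z_2>z_3}{\rm tr}\,B\beta V(1)V(2)V(3)+O_*(s^3z^{-3}),
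\tag{16}
$$

where $(j)$ denotes the point $(\mathbf r_\perp,z_j)$. With $D=\boldsymbol\sigma\cdot\nabla U$, one has $\beta VVV=iM^3\,{\rm diag}(DD^\dagger D,-D^\dagger DD^\dagger)$. The two spin traces that occur are

$$
\tfrac12{\rm tr}\,\sigma_3\sigma_i\sigma_j\sigma_k=\delta_{3i}\delta_{jk}-\delta_{3j}\delta_{ik}+\delta_{3k}\delta_{ij},\qquad
\tfrac12{\rm tr}\,\sigma_i\sigma_j\sigma_k=i(\delta_{3i}\varepsilon_{3jk}-\delta_{3j}\varepsilon_{3ik}+\delta_{3k}\varepsilon_{3ij}).
$$

Both lead to the combination

$$
X_{ab}=\int_{z_1>z_2>z_3}\big[\partial_3U(1)\partial_aU^\dagger(2)\partial_bU(3)-\partial_aU(1)\partial_3U^\dagger(2)\partial_bU(3)+\partial_aU(1)\partial_bU^\dagger(2)\partial_3U(3)\big].
$$

In each term we integrate the factor carrying $\partial_3$, using $U\to1$ at infinity. After relabeling the points, the integrand over $z_1>z_2$ is

$$
[1-U(1)]\partial_aU^\dagger(1)\partial_bU(2)-\partial_aU(1)[U^\dagger(1)-U^\dagger(2)]\partial_bU(2)+\partial_aU(1)\partial_bU^\dagger(2)[U(2)-1].
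$$

The cubic terms combine into $\partial_a(UU^\dagger)(1)$ and $\partial_b(U^\dagger U)(2)$, which vanish. There remains

$$
X_{ab}=\int_{z_1>z_2}\big[\partial_aU^\dagger(1)\partial_bU(2)-\partial_aU(1)\partial_bU^\dagger(2)\big].
\tag{17}
$$

This expression is odd under $U\leftrightarrow U^\dagger$. For $B=T$ the two chiral blocks therefore cancel. For $B=\alpha^3T$ they add up to $4iM^3\,{\rm tr}\,\tau^3X_{aa}$. By Eq. (12),

$$
\int d^2r_\perp X_{aa}=4i\tau^3\int_0^\infty dy\,\partial_3\nabla^2\Lambda(y\mathbf e)=4iI\tau^3 .
$$

Consequently,

$$
F^{(3)}_{\alpha^3T}=\frac{32IM^4s^3e^{-sM^2}}{z^2}+O_*(s^3|z|^{-3}),\qquad F_T^{(3)}=O_*(s^3|z|^{-3}).
\tag{18}
$$

A simultaneous space and isospin rotation by $\pi$ about the first axis shows that $F_{\alpha^3T}$ is even in $z$ and $F_T$ is odd. This extends Eq. (18) to $z\le-1$.

## IV. Results and discussions

We define a function of unit integral and its primitive,

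$$
\mathcal K(p)=\frac1L\Bigg[\frac1{\sqrt{p^2+M^2}}-\frac1{\sqrt{p^2+M_{\rm PV}^2}}\Bigg],\qquad
\Theta(p)=2\int_0^p\mathcal K=\frac2L\Big[{\rm arsinh}\frac pM-{\rm arsinh}\frac p{M_{\rm PV}}\Big],
\tag{19}
$$

and two positive constants,

$$
g_0=-\tfrac49F_\pi^2I,\qquad J=M_NF_\pi^2\Sigma .
\tag{20}
$$

As Eq. (13) shows at $z=0$, $g_0$ is the leading gradient term of the continuum contribution to the axial charge.

**Theorem.** *Assume (a) and (b), and fix $x_0>0$ and a real number $\lambda$. Let $\Gamma=(1-\lambda)\gamma^3+\lambda\gamma^0$. Then $\Delta q(x)$ is continuously differentiable, also at $x=0$. As $P_N\to\infty$, uniformly in $|x|\le x_0$,*

$$
\boxed{\;\Delta q(x,v)-\Delta q(x)=-\frac32\,\lambda\,g_0\,\frac{M_N^2}{P_N}\,\mathcal K(xP_N)+O\Big(\frac{\ln^2P_N}{P_N^2}\Big).\;}
\tag{21}
$$

*Uniformly in $0<|x|\le x_0$,*

$$
q(x,v)-q(x)=J\big[\Theta(xP_N)-{\rm sgn}\,x\big]+O(1/P_N).
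\tag{22}
$$

### A. Helicity distribution

By linearity, it suffices to treat $\gamma^0$ and $\gamma^3$. Equations (11), (14) and (18) give

$$
\begin{aligned}
F^{\rm reg}_{\alpha^3T}&=-\frac{32I}{z^2}\big[M^2s^2(1-sM^2)e^{-sM^2}\big]^{\rm reg}+O_*\big(s^2z^{-2}\langle z\rangle^{-1}\big),\\
G^{\rm reg}_{T}&=\frac{16iI}{z}\big[M^2s^2e^{-sM^2}\big]^{\rm reg}+O_*\big(s^2|z|^{-1}\langle z\rangle^{-1}\big),\\
F_T^{\rm reg},\ G^{\rm reg}_{\alpha^3T}&=O_*\big(s^3\langle z\rangle^{-3}\big).
\end{aligned}
\tag{23}
$$

These relations also hold for $|z|\le1$, because all regularized functions are $O_*(s^2)$ uniformly in $z$.

Put $\zeta=\epsilon|z|$ and insert the leading terms into Eq. (9). For $\Gamma=\gamma^3$, both $F_{\alpha^3T}$ and $G_T$ contribute. For each mass separately, they form a total derivative:

$$
\frac{2IM^2}{\pi^2z^2}\int_0^\infty ds\,\Big(1-sM^2+\frac{\zeta^2}{4s}\Big)e^{-sM^2-\zeta^2/4s}
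=\frac{2IM^2}{\pi^2z^2}\int_0^\infty ds\,\frac{\partial}{\partial s}\Big[s\,e^{-sM^2-\zeta^2/4s}\Big]=0 .
\tag{24}
$$

For $\Gamma=\gamma^0$, the term $\zeta^2/4s$ in the parenthesis is absent. Using Eq. (24) and $\int_0^\infty ds\,s^{-1}e^{-sM^2-\zeta^2/4s}=2K_0(M\zeta)$, we find instead

$$
-\frac{vIM^2\epsilon^2}{\pi^2}\big[K_0(M\zeta)-K_0(M_{\rm PV}\zeta)\big].
\tag{25}
$$

The Fourier transform of the bracket is

$$
v\int\frac{dz}{2\pi}e^{-ivxM_Nz}\big[K_0(M\epsilon|z|)-K_0(M_{\rm PV}\epsilon|z|)\big]=\frac{vL}{2\epsilon}\,\mathcal K(xP_N).
\tag{26}
$$

Thus Eq. (25) contributes $-\frac32g_0v^3(M_N^2/P_N)\,\mathcal K(xP_N)$ to $\Delta q$. This is the leading term in Eq. (21).

At $v=1$, Eq. (24) removes the $z^{-2}$ term for both choices of $\Gamma$. Hence $C^{\rm reg}(z,1)=O(\langle z\rangle^{-3})$, and $\Delta q(x)$ has a bounded continuous derivative.

It remains to bound the remainders in Eq. (23). Let

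$$
\omega(\zeta)=\int_0^\infty ds\,e^{-cs}\big(1-e^{-\zeta^2/4s}\big)\le C\min\{1,\ \zeta^2\ln(2+1/\zeta)\}.
$$

The change of the $F$ remainders from their values at $\zeta=0$, together with the $G$ remainders, has an $L^1(dz)$ norm of at most

$$
C\int dz\,\Big[\frac{\omega(\epsilon|z|)}{z^2\langle z\rangle}+\frac{\epsilon^2K_0(\sqrt c\,\epsilon|z|)}{\langle z\rangle}\Big]=O(\epsilon^2\ln^2\epsilon).
\tag{27}
$$

The squared logarithm arises from $1<|z|<1/\epsilon$. An $L^1$ bound controls the Fourier transform uniformly in $x$. Replacing $c_0$ and $c_3$ by $1$ costs $O(\epsilon^2)$. What is left is $v\Delta q(vx)$, which equals $\Delta q(x)+O(\epsilon^2)$ for $|x|\le x_0$. This proves Eq. (21).

### B. Unpolarized distribution

The leading term of Eq. (15) contributes

$$
c_3\,\frac{iM^2\Sigma}{\pi^2z}\big[K_0(M\zeta)-K_0(M_{\rm PV}\zeta)\big]
$$

to $C^{\rm reg}$. Integrating Eq. (26) over $x$, we find that it gives $vc_3J\,\Theta(xP_N)$ in $q(x,v)$. At $v=1$ it gives $J\,{\rm sgn}\,x$.

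By Eqs. (11) and (15), the other terms of $F^{\rm reg}$ are $O_*(s^2|z|^{-1}\langle z\rangle^{-1})$, and $G^{\rm reg}=O_*(s^2\langle z\rangle^{-1})$. The analog of Eq. (27) is

$$
C\int dz\,\Big[\frac{\omega(\epsilon|z|)}{|z|\langle z\rangle}+\epsilon^2K_0(\sqrt c\,\epsilon|z|)\Big]=O(\epsilon).
$$

At $\zeta=0$, the remainder is $O(z^{-2})$ at large $z$. Near $z=0$ it is a bounded function plus a multiple of $1/z$. Its Fourier transform is therefore bounded, and changes by $O(\epsilon^2|\ln\epsilon|)$ under $x\to vx$. This proves Eq. (22). $\square$

### C. Discussions

Since $\Theta(0)=0$, the largest deviation of $q(x,v)$ tends to $J$. Increasing $P_N$ narrows the affected region $|x|\lesssim M/P_N$ but does not remove the mismatch. This is the quantitative form of the slow convergence seen in Ref. [6], and it supports the smearing argument of Ref. [7]. The helicity distribution has neither a jump nor a cusp at $x=0$.

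Among the structures in the theorem, only $\gamma^3$ is free of a linear correction. The quasi-PDF with $\gamma^0$ has a dip,

$$
\Delta q(0,v)-\Delta q(0)\simeq-\frac{\mathcal D}{P_N},\qquad
\mathcal D=\frac{3g_0M_N^2}{2L}\Big(\frac1M-\frac1{M_{\rm PV}}\Big).
\tag{28}
$$

The factor $v$ in the Bjorken sum rule is not its origin, since dividing by $v$ changes the distribution only by $O(P_N^{-2})$. Thus the preference for $\gamma^0/v$ over $\gamma^3$, observed at finite velocities in Ref. [7], is reversed near $x=0$ at large momentum. The better operator is also the one that avoids mixing on the lattice [12].

For the arctan profile, $I=-8\pi r_0^2$ and $\Sigma=4\sqrt2\,\pi^2r_0^3$. The parameters of Ref. [6] are $M=350$ MeV, $M_{\rm PV}=560$ MeV, $F_\pi=93$ MeV, $r_0=1/M$ and $M_N=1.15$ GeV. They give $g_0\approx0.79$ and $\mathcal D\approx1.8$ GeV.

At fixed $x\ne0$ the correction in Eq. (21) falls quickly, because $\mathcal K(p)\sim|p|^{-3}$. There is therefore no conflict with the usual power counting. The function $P_N\mathcal K(xP_N)$ is a smeared $\delta(x)$. In this respect the dip resembles the zero-mode terms known in higher-twist distributions [13–15].

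The rate for $\gamma^3$ is optimal up to one logarithm. Indeed, Eqs. (11) and (13) give, uniformly in $z$,

$$
F^{\rm reg}_{\alpha^3T}=16M^2(M_{\rm PV}^2-M^2)\,s^2e^{-sM^2}\,\frac{\partial_3\Lambda(z\mathbf e)}z+O_*(s^3),
$$

while the other helicity functions are $O_*(s^3)$. Since $\int_0^\infty ds\,e^{-sM^2}(e^{-\zeta^2/4s}-1)=\frac12\zeta^2\ln(M\zeta)+O(\zeta^2)$ at small $\zeta$, we obtain

$$
C^{\rm reg}(z,v)-C^{\rm reg}(z,1)=\frac{M^2(M_{\rm PV}^2-M^2)}{2\pi^2}\,z\,\partial_3\Lambda(z\mathbf e)\;\epsilon^2\ln\frac1\epsilon+O\big(\epsilon^2\langle z\rangle^3\big).
$$

The coefficient is not identically zero, because $\nabla^2\Lambda(0)=-I\neq0$. Now pair the quasi-PDF with a smooth, compactly supported function of $x$. It follows that, for sufficiently large $x_0$, the largest deviation is at least of order $\ln P_N/P_N^2$.

The interpolation formula truncated at second order in $V$, as in Ref. [6], keeps Eq. (13) but omits $F^{(3)}$. The term $-sM^2$ in Eq. (24) is then missing. As a result, $C^{\rm reg}(z,1)$ acquires the tail $2I(1-M^2/M_{\rm PV}^2)/(\pi^2z^2)$, which is a spurious cusp in $\Delta q(x)$. At $x=0$, the truncation changes the deviation by

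$$
\mathcal N\bigg[\frac{2IM^4}{\pi^2}\int_0^\infty ds\,s\,e^{-sM^2}\int\frac{dz}{2\pi}\frac{e^{-\epsilon^2z^2/4s}-1}{z^2}\bigg]^{\rm reg}
=-\mathcal N\frac{I\epsilon}{2\pi^2}\,[M]^{\rm reg}\simeq-\frac{\mathcal D}{P_N}.
$$

The truncated deviation is thus $-(1+\lambda)\mathcal D/P_N$ instead of $-\lambda\mathcal D/P_N$. That approximation cannot reveal that $\gamma^3$ gains a full power of $P_N$.

The theorem is asymptotic, and we have not determined the momentum at which its leading terms dominate. It concerns the leading order in $1/N_c$, with a constant quark mass and without gluon radiation. The cancellation (24) holds for each mass separately, so it is independent of $M_{\rm PV}$. A momentum-dependent quark mass, however, changes the continuum at small $x$ considerably [16] and is not covered by our proof.

## V. Summary

In this letter, we obtained the rates at which the isovector helicity and isoscalar unpolarized quasi-PDFs of the $\chi$QSM approach the light cone, to all orders in the pion mean field. The unpolarized quasi-PDF has a boundary layer of fixed height at $x=0$. The helicity quasi-PDF converges uniformly. Its correction is linear in $1/P_N$ for $\gamma^0\gamma_5$, with a closed-form shape and coefficient, and is $O(\ln^2P_N/P_N^2)$ for $\gamma^3\gamma_5$. The gain of one power follows from the unitarity of the chiral field, which reduces the cubic term to the same local integral as the quadratic ones.

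## Appendix A: Continuum and level estimates

Let $\rho(\mathbf r)=(1+r)^{-3}$. Assumption (a) gives $|V|+|\nabla V|\le C\rho$ and $|U-1|\le C(1+r)^{-2}$. We repeatedly use $\rho(\mathbf r+\mathbf b)\le(1+|\mathbf b|)^3\rho(\mathbf r)$.

### A.1 Higher orders

Let $R=\max_u|\mathbf b_u|$, which obeys ${\rm Prob}(R>a)\le6e^{-a^2/3s}$. Define

$$
\mu=\int_0^1du\,(|V|+|\nabla V|)(\mathbf r+uz\mathbf e+\mathbf b_u),\qquad
\ell(\mathbf r)=\int_0^1du\,\rho(\mathbf r+uz\mathbf e)\le\frac{C}{\langle z\rangle(1+r_\perp)^2}.
$$

Then $\mu\le C(1+R)^3\ell$. Bounding $\rho$ by its dependence on the third coordinate alone also gives $\mu\le C(1+R)/\langle z\rangle$. Moreover, $\int d^3r\,\ell^2\le\sup\,$-type estimates follow from $\int d^3r\,\rho(\mathbf r)\int dy\,\rho(\mathbf r+y\mathbf e)<\infty$, namely $\int d^3r\,\ell^2\le C/\langle z\rangle$. For $n\ge2$, therefore,

$$
\int d^3r\,\ell^n\le C\langle z\rangle^{1-n},\qquad
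\int d^3r\,|U(\mathbf r+z\mathbf e)-1|\,\ell^n\le C\langle z\rangle^{-n}.
\tag{A1}
$$

On each path, the terms of order $n$ and higher in $W$ and $\nabla_{\mathbf r'}W$ are bounded by $C(s\mu)^ne^{s\mu}$.

First let $s\le\max(2,\kappa\langle z\rangle)$, with $\kappa$ small and fixed. The Gaussian tail of $R$ gives $\mathbb E[(1+R)^{3n}e^{s\mu}]\le Ce^{sM^2/2}$. The terms omitted in Eq. (11) start at the following orders:

- $n=4$ in $G_B$ and in the derivative term of $F_B$;
- $n=5$ in the term with $M\beta$;
- $n=3$ in the term with $M\beta(U^{\gamma_5}-1)$.

By Eq. (A1), each is $O_*(s^3\langle z\rangle^{-3})$. The same inequality with $n=3$, without the factor $e^{s\mu}$, bounds $F_B^{(3)}$ for all $s$.

Now let $s\ge\max(2,\kappa\langle z\rangle)$. Introduce $\mathcal L=H^2+izp_3/s$ and $\mathcal L_0=\mathcal L-V$. The kernel of $e^{-s\mathcal L}$ is that of Eq. (8), with the Gaussian centered at $\mathbf r'-\mathbf r=z\mathbf e$. With the same subtractions as before,

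$$
F_B=(4\pi s)^{3/2}\,{\rm Tr}\big[Be^{izp_3}He^{-s\mathcal L}\big],\qquad
G_B=(4\pi s)^{3/2}\,{\rm Tr}\big[Be^{izp_3}e^{-s\mathcal L}\big].
$$

Since $izp_3/s$ is anti-Hermitian, $\|e^{-s'\mathcal L}\|\le e^{-s'E_0^2}$. Together with the Gaussian kernel bound for $s'\le1$, this gives the Hilbert–Schmidt estimate

$$
\|fe^{-s'\mathcal L}\|_{\rm HS}\le C\|f\|_{L^2}\,(1+s'^{-3/4})\,e^{-s'E_0^2}.
$$

The same estimate holds for $\mathcal L_0$, and both are uniform in $z$. Also, $\|\mathbf p\,e^{-s'\mathcal L_0}\|\le Cs'^{-1/2}e^{-s'M^2}$.

By Duhamel's formula, the subtracted traces are integrals over $\sum_js_j=s$ of

$$
e^{-s_1\mathcal L_0}Ve^{-s_2\mathcal L}Ve^{-s_3\mathcal L_0}\qquad\text{or}\qquad(U^{\gamma_5}-1)e^{-s_1\mathcal L_0}Ve^{-s_2\mathcal L}.
$$

These are multiplied by bounded operators and, in the first case, possibly by $\mathbf p$. As $V$ and $U-1$ are square integrable, each expression contains two Hilbert–Schmidt factors. All singularities in the $s_j$ are integrable. Thus $|F_B|+|G_B|\le Cs^{7/2}e^{-sE_0^2}$.

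In this region $\langle z\rangle\le s/\kappa$, so the bound is $O_*(s^3\langle z\rangle^{-3})$. The same is true of the explicit terms in Eq. (11), which are bounded by a polynomial in $s$ times $e^{-sM^2}$. This proves Eq. (11).

### A.2 Quadratic terms

We first show that

$$
|\partial^j\Lambda(\mathbf y)|\le C(1+y)^{-1-j}\quad(j\le6),\qquad
|\partial^jA(\mathbf y)|\le C(1+y)^{-1-j}\quad(j\le3).
\tag{A2}
$$

At the origin, the first nonsmooth term of both $S$ and $\phi$ is $r^3$. Their Fourier transforms therefore fall as $k^{-6}$, which gives the required boundedness at finite $y$.

At large distances, $S-1$, $\boldsymbol\pi$ and $\phi$ are $O(r^{-4})$, $O(r^{-2})$ and $O(r^{-1})$, respectively, and each derivative adds a factor $1/r$. For large $y$, split each factor of the convolution smoothly at radius $y/4$, and put the derivatives on a factor supported at large radius. Power counting then gives Eq. (A2). The smoothing $e^{t\nabla^2}$ preserves such bounds up to a power of $1+t$.

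Take $z\ge1$; negative $z$ follows by symmetry. Set $h(y)=\nabla^2\Lambda(y\mathbf e)$, so that $h(0)=-I$ and $h=O(y^{-3})$. Taylor's formula gives

$$
(1+t\nabla^2)e^{t\nabla^2}\partial_3^2\Lambda(y\mathbf e)=\partial_3^2\Lambda(y\mathbf e)+2t\,h''(y)+O\big(t^2(1+t)^{7/2}(1+y)^{-7}\big).
$$

We set $y=wz$ and integrate over $w$. The first term gives $\partial_3\Lambda(z\mathbf e)/z=O(z^{-3})$. The last term is $O(s^2z^{-3})$, since $t\le sw$. Two integrations by parts give the middle term,

$$
2s\int_0^1dw\,w(1-w)h''(wz)=\frac{2s}{z^2}\Big[h(0)+h(z)-\frac2z\int_0^zh\Big]=-\frac{2sI}{z^2}+O(sz^{-3}).
$$

Similarly,

$$
\int_0^1dw\,(1-w)h'(wz)=\frac1z\Big[I+\frac1z\int_0^zh\Big],\qquad
\int_0^1dw\,\partial_3A(wz\mathbf e)=\frac{A(z\mathbf e)-\Sigma}{z}.
$$

In these two integrals, the corrections from $t\ne0$ are bounded by $Cs\int_0^1dw\,w(1+wz)^{-4}=O(sz^{-2})$, up to a power of $1+s$. Finally, $\nabla^2A$ is integrable along the axis, which bounds $G_1^{(2)}$. Equations (14) and (15) follow.

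### A.3 Cubic term

Shift $\mathbf r$ to the middle vertex. Put $y_1=(u_1-u_2)z$, $y_3=(u_2-u_3)z$ and $w=(y_1+y_3)/z$. Then, exactly,

$$
F_B^{(3)}=-\frac{Ms^3e^{-sM^2}}{z^2}\int_0^\infty dy_1\,dy_3\,(1-w)_+\,\mathbb E\,\Psi(y_1\mathbf e+\boldsymbol\delta_1,\,-y_3\mathbf e+\boldsymbol\delta_3),
$$

where

$$
\Psi(\boldsymbol\xi,\boldsymbol\xi')=\int d^3r\,{\rm tr}\,B\beta V(\mathbf r+\boldsymbol\xi)V(\mathbf r)V(\mathbf r+\boldsymbol\xi').
$$

The bridge increments $\boldsymbol\delta_j$ are centered Gaussians with variances at most $2sw$ per component. After an integration by parts, second derivatives of $\Psi$ involve only first derivatives of $V$. The term linear in $\boldsymbol\delta_j$ averages to zero. Hence setting $\boldsymbol\delta_j=0$ and replacing $(1-w)_+$ by $1$ changes the integrand by at most

$$
C(1+s)^4\,w\int d^3r\,\rho(\mathbf r+y_1\mathbf e)\,\rho(\mathbf r)\,\rho(\mathbf r-y_3\mathbf e).
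$$

We now use

$$
\int dy\,\rho(\mathbf r+y\mathbf e)\le\frac C{(1+r_\perp)^2},\qquad
\int dy\,|y|\,\rho(\mathbf r+y\mathbf e)\le\frac{C(1+r)}{(1+r_\perp)^2}.
$$

The integrated error is at most $C(1+s)^4z^{-1}\int d^3r\,(1+r)^{-2}(1+r_\perp)^{-4}$. The last integral is finite, which proves Eq. (16).

### A.4 Level contribution

A discrete level has $|E_{\rm level}|<M$, and its wave function decays exponentially. The same holds for $\langle{\rm level}|Be^{izp_3}|{\rm level}\rangle$ as a function of $z$. By Eq. (6), its contribution is a sum of two smooth functions of $v(xM_N-E_{\rm level})$ with bounded derivatives, multiplied by $vc_0$ and $vc_3$. For $|x|\le x_0$, it differs from its light-cone value by $O(1-v)=O(\epsilon^2)$.
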